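\documentclass[11pt,letterpaper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\title{An Elementary Lower Bound for Independent Sets in Vertex-Arrival Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cormode, Dark and Konrad (2018) proved that a one-pass $c$-approximation of the independence number of an $n$-vertex graph needs $\Omega(n^2/c^7)$ bits of space, even when the graph arrives vertex by vertex. Their proof and its later improvements rest on lower bounds for a multi-party communication problem, chained index.

We give a short direct proof that uses no results from communication complexity or information theory. An induction shows that every small-space algorithm fails on their graphs with probability at least $2^{-O(c)}$, while a majority vote among $O(c)$ copies of a correct algorithm fails less often than that. The only outside facts used are Hoeffding's inequality and Bertrand's postulate. For $n \ge 54c^3$ the proof yields $\Omega(n^2/c^5)$, matching the best known dependence on $c$. It also applies to the clique number and the chromatic number.
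\end{abstract}

\section{Introduction}

A streaming algorithm reads its input once and has too little memory to keep it. When the input is a graph, the difficulty of a problem can depend on how the graph is presented. In an \emph{edge stream} the edges come in any order. In an \emph{explicit vertex stream} the vertices come one at a time, each with its edges to the vertices before it.

The second order makes it easy to find a \emph{maximal} independent set, by the greedy algorithm. The main theorem of Cormode, Dark and Konrad~\cite[Theorem~8]{cdk18} is that \emph{maximum} independent set (MIS) remains hard: estimating its size $\alpha(G)$ within a factor $c$, with probability $2/3$, takes $\Omega(n^2/c^7)$ bits.

The usual two-party reduction cannot show this. If the stream is cut in two, the larger of the independence numbers of the two parts is already a $2$-approximation. The known proofs therefore cut the stream into $\Theta(c)$ blocks and study a communication problem with one party per block. They then have to show that small advantages gained in the individual blocks cannot add up to a constant advantage. In this paper, we show that this analysis is unnecessary.

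\subsection{Our Contributions}

We prove the theorem of~\cite{cdk18} from scratch, with the stronger bound $\Omega(n^2/c^5)$ when $n\ge 54c^3$. The hard graphs are those of~\cite{cdk18}, described recursively, and the exponent $5$ was first obtained by Sundaresan~\cite{s25}. Our contribution is the argument that these graphs are hard. It has two steps.

\begin{itemize}
\item \textbf{A very weak error bound.} We show only that a small-space algorithm errs on a random $k$-block instance with probability at least $16^{-k}$. Since the induction on $k$ may lose a constant factor at each step, a union bound over the memory states is enough to carry it out.

\item \textbf{A majority vote.} Running $O(k)$ copies of a correct algorithm brings its error below $16^{-k}$. So the weak bound suffices, at the price of a factor $O(k)$ in space.
\end{itemize}

Figure~\ref{fig:compare} compares this with the earlier proofs.

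\begin{figure}[t]
\centering
\begin{tabular}{|l||l|l|}\hline
\textbf{Proof} & \textbf{Space bound} & \textbf{Source of hardness}\\\hline\hline
Cormode \emph{et al.}~\cite{cdk18} & $\Omega(n^2/c^7)$ & multi-party pointer jumping~\cite{c07}\\
Via Feldman \emph{et al.}~\cite{fnsz20} & $\Omega(n^2/c^6)$ & hybrid argument, low-advantage \textsc{Index}\\
Sundaresan~\cite{s25} & $\Omega(n^2/c^5-\log n)$ & entropy analysis of biased \textsc{Index}\\
This paper & $\Omega(n^2/c^5)$ & union bound, majority vote\\\hline
\end{tabular}
\caption{Lower bounds for $c$-approximating $\alpha(G)$ in explicit vertex streams. All four use the gadget of~\cite{cdk18}, which needs $c=O(n^{1/3})$. For larger $c$, the quantity $n^2/c^7$ is $O(1)$.}
\label{fig:compare}
\end{figure}

\subsection{Problem Definitions}

We write $\alpha(G)$, $\omega(G)$ and $\chi(G)$ for the independence number, clique number and chromatic number of $G$. Note that $\omega(G)\le\chi(G)$. As in~\cite{cdk18}, a \emph{$c$-approximation} to a quantity $q$ is a number in $[q/c,\,q]$.

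\begin{definition}[Streams and Algorithms]
An \emph{explicit vertex stream} presents the vertices $v_1,\dots,v_n$ of a graph in order, each $v_i$ with the list of its neighbors among $v_1,\dots,v_{i-1}$.

A \emph{deterministic algorithm with space $s$} consists of an initial state in $\{0,1\}^s$, an update function for each $i$, which maps the current state and the list of $v_i$ to the next state, and an output function of the final state. These functions are arbitrary. A \emph{randomized algorithm with space $s$} is a probability distribution over such algorithms.
\end{definition}

Thus we charge only for the memory kept between arrivals. Computation and random bits are free, which only strengthens a lower bound. We use two classical facts.

\begin{fact}[Hoeffding's inequality~\cite{h63}]\label{fact:hoeffding}
Let $Y$ be a sum of $r$ independent $\{0,1\}$-valued random variables, and let $\delta>0$. Each of the events $Y\ge \mathbb{E}Y+\delta r$ and $Y\le \mathbb{E}Y-\delta r$ has probability at most $e^{-2\delta^2 r}$.
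\end{fact}

\begin{fact}[Bertrand's postulate]\label{fact:bertrand}
For every real $x\ge1$ there is a prime $p$ with $x<p\le 2x$.
\end{fact}

\subsection{Prior Work}

\paragraph*{Edge Streams}
Halld\'orsson \emph{et al.}~\cite{hssw12} showed that the space needed to $c$-approximate $\alpha(G)$ in edge streams is $n^2/c^2$, up to logarithmic factors. Their algorithm also works for vertex streams, but their two-party lower bound does not carry over.

\paragraph*{Explicit Vertex Streams}
Cormode \emph{et al.}~\cite{cdk18} introduced the $k$-party chained index problem on $N$-bit vectors. They derived a total communication bound of $\Omega(N/k^2)$ from Chakrabarti's theorem on conservative pointer jumping~\cite{c07}, and then encoded the problem as a graph. The conference version~\cite{cdk19} states the improved space bound $\Omega(n^2/c^6)$.

Later work sharpened the communication bound. Feldman \emph{et al.}~\cite{fnsz20} showed that some message has $\Omega(N/k^2)$ bits, using a hybrid argument and a lower bound for two-party \textsc{Index} at advantage $\Theta(1/k)$. Huang \emph{et al.}~\cite{hmwyz25} obtained $\Omega(N/k+\sqrt N)$ total communication by a min-entropy method. Sundaresan~\cite{s25} obtained $\Omega(N-k\log N)$ by tracking the entropy of the answer through a biased variant of \textsc{Index}. This gives the strongest space bound we know of.

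\paragraph*{Techniques}
The gadget and the clique and coloring bounds of Lemma~\ref{lem:gap} come from~\cite{cdk18}. Lemma~\ref{lem:agree} is a crude form of the classical \textsc{Index} bound~\cite{a96,knr99}, with its folklore counting proof. Reducing the error and then removing messages one at a time is the pattern of round elimination, due to Miltersen \emph{et al.}~\cite{mnsw98}. Assadi \emph{et al.}~\cite{asy25} use a player elimination argument for coloring in edge streams. We have not seen the argument of Lemma~\ref{lem:fool} applied to chained index or to the present problem.

\section{Maximum Independent Set in Explicit Vertex Streams}

We start with a counting lemma, and then build the hard graphs and prove the lower bound.

\subsection{A Counting Lemma}

A vector chosen from a short list cannot avoid agreeing with a random vector $X$ in many places, even if the choice depends on $X$.

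\begin{lemma}\label{lem:agree}
Let $N\ge 9$, and let $f:\{0,1\}^N\to\{0,1\}^N$ take at most $2^{N/18}$ values. If $X\in\{0,1\}^N$ and a coordinate $\ell$ are uniform and independent, then $\Pr[X_\ell=f(X)_\ell]\ge 1/8$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:hoeffding}, a fixed vector agrees with $X$ in at most $N/4$ coordinates with probability at most $e^{-N/8}\le 2^{-N/6}$. The probability that this happens for some value of $f$ is at most $2^{N/18-N/6}=2^{-N/9}\le1/2$. So at least half of all $X$ agree with $f(X)$ in more than a quarter of the coordinates.
\end{proof}

\subsection{Hardness of Approximating MIS}

Our goal is the following theorem, in which the implied constants are absolute. The condition $c<n$ loses nothing, since for $c\ge n$ the output $1$ is always correct.

\begin{theorem}\label{thm:main}
Let $1\le c<n$. Suppose that a randomized algorithm with space $s$ outputs a $c$-approximation to $\alpha(G)$ with probability at least $2/3$ on every $n$-vertex explicit vertex stream. Then $s=\Omega(n^2/c^7)$. If $n\ge 54c^3$, then $s=\Omega(n^2/c^5)$.
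\end{theorem}

We will deduce it, by taking complements, from a statement about cliques and colorings.

\begin{theorem}\label{thm:gap}
Let $t\ge3$ and $n\ge2t^3$ be integers. Suppose that a randomized algorithm with space $s$ for $n$-vertex explicit vertex streams outputs $1$ when $\omega(G)\ge t^2$ and $0$ when $\chi(G)\le 2t$, in each case with probability at least $2/3$. Then $s>n^2/(4000\,t^5)$.
\end{theorem}

Fix such $t$ and $n$. By Fact~\ref{fact:bertrand}, there is a prime $p$ with
\[
t\le \frac{n}{2t^2}<p\le\frac{n}{t^2}.
\]

\paragraph{The gadget.}
Take the grid of \emph{points} $\{1,\dots,t\}\times\mathbb{F}_p$. Its \emph{columns} are the $t$ sets $\{i\}\times\mathbb{F}_p$, and its \emph{lines} are the $N=p^2$ sets $\{(i,ai+b):1\le i\le t\}$ with $a,b\in\mathbb{F}_p$. Since $t\le p$, two points in different columns lie on exactly one common line.

Let $X\in\{0,1\}^N$ assign a bit to each line. The \emph{block} $B(X)$ is the graph on the grid in which two points are adjacent exactly when they lie on a common line $\ell$ with $X_\ell=1$. The columns form a proper $t$-coloring of $B(X)$. A line $\ell$ is a clique if $X_\ell=1$, and an independent set if $X_\ell=0$.

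\begin{definition}[Instances and Types]
The only \emph{instance of depth $0$} is the stream of $n-t^2p$ isolated vertices. It has both \emph{type $0$} and \emph{type $1$}.

An \emph{instance of depth $k\ge1$} is a triple $(X,\ell,H)$, where $X\in\{0,1\}^N$, $\ell$ is a line, and $H$ is an instance of depth $k-1$. Its stream presents a new copy of $B(X)$, in a fixed vertex order, followed by the stream of $H$, with every vertex of $H$ also joined to the $t$ points of $\ell$ in this copy. It has \emph{type $z$} if $X_\ell=z$ and $H$ has type $z$.
\end{definition}

An instance of depth $t$ has exactly $n$ vertices. An instance may have neither type, and we will require nothing of an algorithm in that case.

\begin{lemma}\label{lem:gap}
The graph of an instance of depth $k$ has $\omega\ge kt$ if the instance has type $1$, and $\chi\le t+k$ if it has type $0$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. If $(X,\ell,H)$ has type $1$, then $\ell$ is a clique of size $t$, and it extends every clique of $H$. If it has type $0$, then $\ell$ is independent, and we give it one color. What remains is $H$ and a subgraph of $B(X)$, with no edges between them, so $t+k-1$ further colors suffice.
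\end{proof}

Let $\mathcal{A}$ be a deterministic algorithm that outputs a bit. An instance \emph{fools} $\mathcal{A}$ if, for some $z$, the instance has type $z$ and $\mathcal{A}$ outputs $1-z$ on it. The next lemma replaces the chained index lower bound.

\begin{lemma}\label{lem:fool}
Every deterministic algorithm $\mathcal{A}$ with space at most $N/18$ is fooled by a uniformly random instance of depth $k$ with probability at least $16^{-k}$.
\end{lemma}

\begin{proof}
We use induction on $k$. The instance of depth $0$ has both types, so it fools every algorithm.

Let $k\ge1$. For a state $m$ and a line $\ell$, define an algorithm $\mathcal{A}_{m,\ell}$ for instances of depth $k-1$ as follows: resume $\mathcal{A}$ just after the first block, in state $m$, and add the points of $\ell$ to the list of each arriving vertex. As $m$ and $\ell$ are built into it, $\mathcal{A}_{m,\ell}$ uses the same space as $\mathcal{A}$. If $m(X)$ denotes the state of $\mathcal{A}$ after reading $B(X)$, then
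\begin{equation}\label{eq:resume}
\mathcal{A}(X,\ell,H)=\mathcal{A}_{m(X),\ell}(H).
\end{equation}

By induction, a uniform $H$ fools $\mathcal{A}_{m,\ell}$ with probability at least $16^{-(k-1)}$. One of the two types accounts for at least half of this probability. So we can fix a bit $z(m,\ell)$ with
\begin{equation}\label{eq:weak}
\Pr_H\bigl[H\text{ has type }z(m,\ell)\text{ and }\mathcal{A}_{m,\ell}(H)=1-z(m,\ell)\bigr]\ \ge\ \tfrac12\cdot16^{-(k-1)}.
\end{equation}

Now let $X$, $\ell$ and $H$ be uniform and independent. The vector $f(X)=\bigl(z(m(X),\ell')\bigr)_{\ell'}$, indexed by the lines $\ell'$, depends only on the state $m(X)$. Hence $f$ takes at most $2^{N/18}$ values, and Lemma~\ref{lem:agree} gives $X_\ell=z(m(X),\ell)$ with probability at least $1/8$.

Fix any such pair $(X,\ell)$, and suppose that $H$ satisfies the event in~\eqref{eq:weak} for $m=m(X)$. Then $(X,\ell,H)$ has type $X_\ell$, and by~\eqref{eq:resume} $\mathcal{A}$ outputs $1-X_\ell$. Thus $\mathcal{A}$ is fooled with probability at least $\frac18\cdot\frac12\cdot16^{-(k-1)}=16^{-k}$.
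\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Lemma~\ref{lem:gap}, on any instance of depth $t$ and type $z$, the algorithm outputs $z$ with probability at least $2/3$. Run $54t$ independent copies in parallel and output the majority bit, breaking ties arbitrarily. This uses space $54ts$. By Fact~\ref{fact:hoeffding} with $\delta=1/6$, each fixed instance of depth $t$ fools the majority with probability at most $e^{-3t}<16^{-t}$. (An instance with neither type never does.)

By averaging, some fixed choice of the random bits gives a deterministic algorithm that is fooled by less than a $16^{-t}$ fraction of the instances of depth $t$. Lemma~\ref{lem:fool} then forces $54ts>p^2/18$, so
\[
s>\frac{p^2}{972\,t}>\frac{n^2}{4000\,t^5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing the list of each $v_i$ by its complement in $\{v_1,\dots,v_{i-1}\}$ turns a stream for $G$ into a stream for the complement graph. So we obtain an algorithm with space $s$ whose output $\gamma$ is a $c$-approximation to $\omega(G)$ with probability at least $2/3$.

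Suppose that $n\ge54c^3$, and put $t=\lfloor 2c\rfloor+1$. Then $t\ge3$ and $2c<t\le3c$, so $n\ge2t^3$. A correct output satisfies $\gamma\ge t^2/c>2t$ when $\omega(G)\ge t^2$, and $\gamma\le2t$ when $\chi(G)\le2t$. Testing whether $\gamma>2t$ therefore solves the problem of Theorem~\ref{thm:gap}. Hence $s>n^2/(4000\,(3c)^5)$, which gives both bounds.

If instead $n<54c^3$, then $n^2/c^7<54^2$, and it suffices to show that $s\ge1$. With no memory, the distribution of $\gamma$ does not depend on the input. But $\gamma\le1$ must hold with probability at least $2/3$ on the edgeless graph, and $\gamma\ge n/c>1$ with probability at least $2/3$ on the complete graph, a contradiction.
\end{proof}

The companion results of~\cite{cdk18} follow with no further work.

\begin{corollary}
Theorem~\ref{thm:main} also holds with $\omega(G)$ or $\chi(G)$ in place of $\alpha(G)$.
\end{corollary}

\begin{proof}
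After taking complements, the proof of Theorem~\ref{thm:main} uses only that a correct output satisfies $\omega(G)/c\le\gamma\le\chi(G)$. This holds for a $c$-approximation to either quantity.
\end{proof}

\section{Conclusion}

The hardness of approximating MIS in explicit vertex streams follows from a union bound, an induction and a majority vote. The proof is short because it aims only for an exponentially small error probability. This also explains the exponent. With $t=\Theta(c)$ blocks, each block holds $\Theta(n^2/t^4)$ bits. The majority vote loses one more factor of $t$, whereas a hybrid argument loses $t^2$.

Two questions are not settled by this argument:
\begin{itemize}
\item What is the right dependence on $c$? The lower bound is $\Omega(n^2/c^5)$, and the upper bound of~\cite{hssw12} is $n^2/c^2$ up to logarithmic factors.
\item How much space is needed when $c$ is well above $n^{1/3}$, where the line gadget no longer fits?
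\end{itemize}

\end{document}
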